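# Exact contraction radii for Bayesian linear regression with sparse priors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the constants in the posterior contraction theorem of Castillo, Schmidt-Hieber and van der Vaart for sparse linear regression. For every fixed design with sparse eigenvalues bounded above and below, the posterior satisfies an oracle inequality with leading constant one. A complexity prior then brings the squared prediction radius arbitrarily close to $2s\log(p/s)$, which is shown to be minimax for that design. For correlated Gaussian designs, the minimax value of the logarithm of the prediction error is $2s\log(p/s)/(n-s)$, for sparsity up to a fraction of $n$, and a posterior distribution attains it. Contraction in the supremum norm is obtained for these designs without mutual coherence. For arbitrary designs no posterior attains the constant 2, but an average of posterior means does.

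## 1. Introduction

We observe
$$Y=X\beta^0+\varepsilon,\tag{1.1}$$
where $X$ is an $n\times p$ matrix, $\varepsilon$ is standard normal, and $\beta^0$ has at most $s$ nonzero coordinates. A model selection prior draws a dimension from a distribution $\pi_p$, a uniform set $S$ of that size, and independent coordinates on $S$:
$$(S,\beta)\mapsto w(|S|)\prod_{i\in S}\lambda g(\lambda\beta_i)\,\delta_0(\beta_{S^c}),\qquad w(k)=\pi_p(k)\Big/\binom pk.\tag{1.2}$$

For the Laplace density $g$, Castillo, Schmidt-Hieber and van der Vaart [3, Theorem 2] proved contraction at rate $\sqrt{s\log p}$ for prediction, with corresponding rates in the $\ell^1$-, $\ell^2$- and $\ell^\infty$-norms. Each bound contains an unspecified large constant. The last one needs mutual coherence, which for a Gaussian matrix means $s\lesssim\sqrt{n/\log p}$.

Gao, van der Vaart and Zhou [8] used a design-dependent slab to replace $\log p$ by $\log(ep/s)$, and to remove the design conditions for prediction. Unspecified constants and mutual coherence remain in their work and, to our knowledge, in later work on regression posteriors such as [11]. For $X=I$, Song [17] obtained the sharp constant with polynomially tailed priors.

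For point estimators, the constant 2 is known for isotropic Gaussian designs with $s\log(p/s)=o(n)$ [18, 10]. The related bounds of [1, 14] become sharp for nearly isometric designs. Su and Candès [18] ask what happens for correlated designs. Beyond $s\log(p/s)=o(n)$, Verzelen [19] showed that the risk grows exponentially in $s\log(p/s)/n$, with unspecified constants in the exponent. Reeves, Xu and Zadik [16] found the threshold $n\log(1+\|\beta^0\|_2^2)=2s\log(p/s)$ for binary signals and isotropic design. Their lower bound needs $s\le p^{1/2-\delta}$ and a large signal-to-noise ratio.

We prove three improvements of the recovery theorem of [3].

1. For fixed designs with bounded sparse eigenvalues, we obtain the minimax constant for prediction, with no near-orthogonality (Theorems 1 and 4).
2. For correlated Gaussian designs, we obtain the minimax radius for all $s\le(1-c)n$. The constant is exact if $s\log(p/s)=O(n)$, and the exponent is exact beyond that (Theorems 2 and 4).
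3. For Gaussian designs whose precision matrix has summable rows, we obtain the supremum norm rate $\sqrt{\log p/n}$ whenever $s\log(p/s)=O(n)$ (Theorem 3).

The minimax statements in 1 and 2 appear to be new also for point estimators.

The main step is to show that the posterior lives on a family of models of logarithmic cardinality a small fraction of $s\log(p/s)$. On such a family the noise is negligible, and the posterior nearly minimizes a deterministic criterion.

Theorem 1 assumes an upper bound on sparse eigenvalues, which [3] does not. Section 3 shows that this bound cannot be dropped, whatever the prior. The main results are in Section 2, and the proofs are in Sections 4 and 5.

### 1.1. Notation

Limits are for $p\to\infty$, with $n$ and $s\ge1$ depending on $p$, and with $p/s\to\infty$. Let $S_\beta$ be the support of $\beta$, and put
$$\mathcal B_s=\{\beta:|S_\beta|\le s\},\qquad \ell=\log(p/s),\qquad \rho(k)=k\log(ep/k),\quad\rho(0)=0.$$
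The vector $\beta_S$ equals $\beta$ on $S$ and zero elsewhere. The columns of $X$ are $X_j$, and $\|X\|=\max_j\|X_j\|_2$. We write $\|v\|_\Sigma^2=v^t\Sigma v$, and $\varphi_v$ for the $\mathcal N(0,vI)$ density.

The posterior *concentrates* on sets $B=B(\beta^0)$ if
$$\sup_{\beta^0\in\mathcal B_s}\mathbb E_{\beta^0}\Pi(B^c\mid Y)\to0.$$
For a random design, the expectation includes $X$.

## 2. Main results

### 2.1. Prior

Put $\bar\lambda=\lambda/\|X\|$ for a fixed design and $\bar\lambda=\lambda/\sqrt n$ for a random design. The prior enters the results through one number $\omega$, the price of a nonzero coordinate.

**Assumption 1 (Prior dimension).** There are $c_1>0$ and $\omega=\omega_p\ge(1+c_1)\ell$ such that $\bar\lambda=o(\sqrt\omega)$ and, for each fixed integer $K\ge1$ and large $p$,
$$\max_{k\le Ks}\big|\log(w(k)\bar\lambda^k)+k\omega\big|=o(s\omega),\qquad \sum_{k>Ks}\pi_p(k)e^{c_1\rho(k)}\le e^{-c_1Ks\omega}.\tag{2.1}$$

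The following examples are checked from $\rho(k)-k\le\log\binom pk\le\rho(k)$, and $\rho(k)=k\ell+O(s)$ for $k\le Ks$. Neither prior depends on $s$.

**Example 1.** For $\pi_p(k)\propto e^{-\alpha\rho(k)}$ with $\alpha>0$, as in [4], and $\bar\lambda=1$, we have $\omega=(1+\alpha)\log(p/s)$.

**Example 2.** For the priors $\pi_p(k)\propto c^{-k}p^{-ak}$ of [3], with $1/p\le\bar\lambda=o(\sqrt{\log p})$, we have $\omega=a\log p+\log(p/s)+\log(1/\bar\lambda)$.

### 2.2. Design matrix

We consider two settings, each involving a constant $c_0\in(0,1)$.

**Setting (F) (Fixed design).** For each fixed $K$ and large $p$,
$$c_0\|v\|_2\le\|Xv\|_2/\|X\|\le c_0^{-1}\|v\|_2\qquad\text{whenever }|S_v|\le Ks.\tag{2.2}$$
The slab is $g(x)=e^{-|x|}/2$, and the likelihood is that of $\mathcal N(X\beta,I)$. This is the posterior studied in [3].

Condition (2.2) is the sparse Riesz condition of [20]. As in [3], let $\widetilde\phi(k)$ be the infimum of $\|Xv\|_2/(\|X\|\|v\|_2)$ over $0<|S_v|\le k$.

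**Setting (G) (Gaussian design).** The rows of $X$ are i.i.d. $\mathcal N(0,\Sigma)$ and independent of $\varepsilon$. The eigenvalues of $\Sigma$ lie in $[c_0^2,c_0^{-2}]$. Moreover $n\to\infty$, $n\le p$ and $s\le(1-c_0)n$. The prior has $\lambda=\sqrt n$ and
$$g(x)=\frac1{2(e+|x|)\log^2(e+|x|)}.$$
The likelihood is that of $\mathcal N(X\beta,vI)$. The variance $v$ is a priori independent of $\beta$, with a fixed bounded, continuous, positive density $h$ on $(0,\infty)$, for instance an inverse gamma density.

The data in (G) still follow (1.1), and the prior does not use $\Sigma$. The free variance lets undetected coordinates be absorbed as noise. The heavy tail makes the results uniform in the size of $\beta^0$.

### 2.3. Contraction

**Theorem 1 (Recovery, fixed design).** *In setting (F), under Assumption 1, let*
$$H(\beta)=\tfrac12\|X(\beta-\beta^0)\|_2^2+\omega|S_\beta|.$$
*For every $\eta>0$ the posterior concentrates on*
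$$\Big\{\beta:H(\beta)\le\min_{\beta^*}H(\beta^*)+\eta s\omega\Big\}.\tag{2.3}$$
*Consequently, for every $\eta>0$ and $1\le q\le2$, it concentrates on the set where $|S_\beta|\le(1+\eta)s$ and*
$$\|X(\beta-\beta^0)\|_2^2\le(2+\eta)s\omega,\qquad \|\beta-\beta^0\|_q\le(1+\eta)\frac{s^{1/q}\sqrt{2\omega}}{\|X\|\widetilde\phi(3s)}.$$

The prediction bound and the oracle inequality do not involve $c_0$. The remainder in (2.3) is measured against the sparsity of $\beta^0$.

**Theorem 2 (Recovery, Gaussian design).** *In setting (G), under Assumption 1, for every $\eta>0$ the posterior concentrates on*
$$\log\big(1+\|\beta-\beta^0\|_\Sigma^2\big)\le(1+\eta)\frac{2s\omega}{n-s}.\tag{2.4}$$
*If $s\omega=O(n)$, it also concentrates on (2.3), now with*
$$H(\beta)=\tfrac n2\log\big(1+\|\beta-\beta^0\|_\Sigma^2\big)+\omega|S_\beta|.$$
*If in addition $\Sigma=I$ and $1\le q\le2$, it concentrates on*
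$$\|\beta-\beta^0\|_q\le(1+\eta)s^{1/q-1/2}(e^{2s\omega/n}-1)^{1/2}.$$

The quantity $1+\|\beta-\beta^0\|_\Sigma^2$ is the mean squared error in predicting a new response.

**Theorem 3 (Supremum norm).** *In setting (G), under Assumption 1, let $s\omega=O(n)$. Suppose that the rows of $\Sigma^{-1}$ are bounded in $\ell^1$-norm, and that $w(k)\le p^Aw(k+1)$ for all $k<p$ and some $A>0$. Then, for a sufficiently large constant $M$, the posterior concentrates on*
$$\|\beta-\beta^0\|_\infty\le M\sqrt{\log p/n}.$$

The priors of Examples 1 and 2 satisfy the condition on $w$. The theorem covers $\Sigma=I$, and also $\Sigma_{ij}=r^{|i-j|}$ with $|r|<1$, whose coherence does not tend to zero. It implies that all coordinates above $M\sqrt{\log p/n}$ are selected.

The vector $\beta^0$ is fixed before $X$ is drawn. This is the "for each" formulation of Chen, Li, Tian and Zhu [6], who obtain the rate for a point estimator with isotropic design and $n\gtrsim s\log p$. We make no claim for vectors $\beta^0$ chosen after seeing $X$.

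### 2.4. Lower bounds

**Theorem 4 (Minimax radii).** *Let $\eta\in(0,1)$ and $1\le q\le2$, and let $\hat\beta$ be any sequence of estimators. For each of the following inequalities, the supremum over $\beta^0\in\mathcal B_s$ of its probability tends to one.*

*(i) Under (2.2),*
$$\|X(\hat\beta-\beta^0)\|_2^2>(2-\eta)s\ell,\qquad \|\hat\beta-\beta^0\|_q>(1-\eta)s^{1/q}\sqrt{2\ell}/\|X\|.$$

*(ii) For the design of setting (G),*
$$\log\big(1+\|\hat\beta-\beta^0\|_\Sigma^2\big)>(1-\eta)\frac{2s\ell}{n-s},$$
*and, if $\Sigma=I$ and $s\ell=O(n)$,*
$$\|\hat\beta-\beta^0\|_q>(1-\eta)s^{1/q-1/2}(e^{2s\ell/n}-1)^{1/2}.$$

With the prior of Example 1, the prediction bounds of Theorems 1 and 2 match these up to the factor $1+\alpha$, adaptively in $s$. A diagonal argument lets $\alpha$ tend to zero slowly, at a speed that may depend on $(n,s,X)$. The $\ell^q$-bounds then match as well, in (G) for $\Sigma=I$, and in (F) if $\widetilde\phi(3s)\to1$.

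The rate and range of Theorem 3 are also optimal. If $\|\hat\beta-\beta^0\|_\infty\le r$, then thresholding $\hat\beta$ at $r$ gives squared $\ell^2$-error at most $4sr^2$. Part (ii) with $s=1$ therefore forces $r^2\gtrsim\log p/n$. If $\ell\asymp\log p$ and $s\ell/n\to\infty$, it forces $r^2\gg\log p/n$.

## 3. Prediction for arbitrary design

It is natural to ask whether some prior, possibly depending on $X$, gives the constant 2 for every design. It does not, even under the conditions that [3] imposes for prediction.

**Theorem 5 (No posterior is sharp for all designs).** *There are designs $X$ with $\widetilde\phi(p)$ bounded away from zero such that, for every sequence of priors on $\mathbb R^p$ and the likelihood $\mathcal N(X\beta,I)$,*
$$\liminf_{p\to\infty}\ \sup_{\beta^0\in\mathcal B_1}\mathbb E_{\beta^0}\Pi\big(\|X(\beta-\beta^0)\|_2^2>2.4\log p\mid Y\big)>0.$$

The obstruction is the spread of the posterior, and averaging removes it. Let $V_S$ be the span of the columns in $S$, with dimension $d_S$ and orthogonal projection $P_S$. Fix $a>1$, put $\tau=1-1/a$, and define the improper prior
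$$\nu=\sum_Sw_S(2\pi)^{-d_S/2}\mathrm{Leb}_{V_S},\qquad w_S=e^{-a\rho(|S|)}(\tau/e)^{a|S|}.$$
Lebesgue measure on $\{0\}$ is the unit mass. Let $\hat\gamma_t(y)$ be the posterior mean of $\gamma$ under $\nu$ when $y\sim\mathcal N(t\gamma,tI)$. For a standard normal vector $\xi$ independent of $Y$, set
$$\hat\gamma=a\int_\tau^1\mathbb E\big[\hat\gamma_t\big(tY+\sqrt{t(1-t)}\,\xi\big)\mid Y\big]\,dt.$$

**Theorem 6 (Prediction, arbitrary design).** *For every $X$, every $\gamma^0\in\mathbb R^n$ and $Y\sim\mathcal N(\gamma^0,I)$,*
$$\mathbb E\|\hat\gamma-\gamma^0\|_2^2\le a\min_S\Big\{\|\gamma^0-P_S\gamma^0\|_2^2+2a\rho(|S|)+C_a(|S|+1)\Big\},$$
*where $C_a$ depends only on $a$.*

Thus the minimax prediction risk over $\mathcal B_s$ is at most $(2+o(1))s\log(p/s)$ for every design. By Theorem 4, all designs satisfying (2.2) are asymptotically least favourable. The exponential weighting bound of Leung and Barron [12] has the factor 4 in place of 2. Our construction is a continuous version of the progressive mixture rule [5], and its analysis uses the identity of [9] between information and mean squared error.

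## 4. Proofs for Section 2

### 4.1. Preliminaries

Fix any sequence $\beta^0\in\mathcal B_s$, and a set $S_0\supset S_{\beta^0}$ of exactly $s$ indices. Write $\Delta=\beta-\beta^0$ and $L=s\omega$. We may assume $c_1\le1$. Constants $c,C$ do not depend on $p$ or $\beta^0$, and "w.h.p." means with probability tending to one. We write (G0) for setting (G) with $L=O(n)$, in which case $s=o(n)$.

Divide $X$ by $\|X\|$ in (F) and by $\sqrt n$ in (G), and rescale $\beta$ accordingly. Then $\lambda=\bar\lambda$. Put
$$\Gamma=X^tX,\quad\Psi(t)=t/2\quad\text{in (F)};\qquad \Gamma=\Sigma,\quad\Psi(t)=\tfrac n2\log(1+t/n)\quad\text{in (G)}.$$
Then $H(\beta)=\Psi(\|\Delta\|_\Gamma^2)+\omega|S_\beta|$, and $H^*:=\min H\le L$. For vectors with $O(s)$ nonzero entries, $c_0\|v\|_2\le\|v\|_\Gamma\le\|v\|_2/c_0$.

Let $m=O(s)$, and let $v^-$ be $v$ with its $m$ largest entries set to zero. Splitting $v^-$ into groups of $m$ entries of decreasing size gives
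$$\|v^-\|_\Gamma\le\|v\|_1/(c_0\sqrt m).\tag{4.1}$$

The first lemma splits a sparse vector into two almost orthogonal parts, one of which is supported in a small family of sets. Its proof is an energy increment argument, as used for regularity lemmas.

**Lemma 1.** *For fixed $K$ and $\zeta\in(0,1)$, there is a nonrandom family $\mathcal U$ of supersets of $S_0$ with $\log|\mathcal U|+\max_{U\in\mathcal U}|U|=O(s)$ and the following property. Every $v$ with $|S_v|\le Ks$ has a set $U\in\mathcal U$ with*
$$|\langle v_U,v_{U^c}\rangle_\Gamma|\le\zeta\|v\|_2^2.$$

*Proof.* Let $\tau=\zeta c_0^2/3$, $I=\lceil\tau^{-2}\rceil$ and $m=\lceil Ks/\tau^2\rceil$. For each set $U$, fix a $\tau$-net of the unit ball of $\mathbb R^U$ with at most $(3/\tau)^{|U|}$ points. For $z$ in this net, let $U[z]$ be $U$ together with the $m$ indices outside $U$ at which $|(\Gamma z)_j|$ is largest. Let $\mathcal U$ consist of the sets reached from $S_0$ in at most $I$ such steps. These have at most $s+Im$ elements, and there are $e^{O(s)}$ of them.

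Let $\|v\|_2=1$. Put $U_0=S_0$ and $U_{i+1}=U_i[z_i]$, where $z_i$ is a net point within $\tau$ of $v_{U_i}$. For some $i<I$ we have $\|v_{U_{i+1}\setminus U_i}\|_2\le\tau$. With $U=U_i$, $U'=U_{i+1}$ and $z=z_i$,
$$\langle v_U,v_{U^c}\rangle_\Gamma=\langle v_U-z,v_{U^c}\rangle_\Gamma+\langle z,v_{U'\setminus U}\rangle_\Gamma+\langle z,v_{U'^c}\rangle_\Gamma.$$
The first two terms are each at most $\tau/c_0^2$ in absolute value.

By duality, $\|(\Gamma z)_{U'\setminus U}\|_2\le c_0^{-2}$. Hence $|(\Gamma z)_j|\le c_0^{-2}/\sqrt m$ outside $U'$. Since $\|v\|_1\le\sqrt{Ks}$, the third term is also at most $\tau/c_0^2$. ∎

The posterior is proportional to $f(\varepsilon-X\Delta)\,d\Pi(\beta)$, where in (F) we put $f=N=\varphi_1$, and in (G)
$$f(r)=\int_0^\infty\varphi_v(r)h(v)\,dv,\qquad N(r)=\int_0^\infty\varphi_v(r)\,dv\propto\|r\|_2^{2-n}.$$
In both cases $f\le CN$, and $f$ is a convex decreasing function of $\|r\|_2^2$.

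In (G), $v\mapsto\varphi_v(r)/N(r)$ is the density of $\|r\|_2^2/\chi^2_{n-2}$. So if $\|r\|_2^2/n$ ranges over a compact subset of $(0,\infty)$, there is a constant $v_0$ such that
$$N(r)\le2\bar N(r)\le Cf(r),\qquad\bar N(r):=\int_{1/v_0}^{v_0}\varphi_v(r)\,dv.\tag{4.2}$$

Define $\Lambda(u)=N(\varepsilon-Xu)/N(\varepsilon)$.

**Lemma 2.** *For nonrandom $u,v$ we have $\mathbb E\Lambda(v)\le1$ and*
$$\mathbb E\big[\Lambda(u+v)/\Lambda(u)\big]\le e^{2|\langle u,v\rangle_\Gamma|},$$
*provided in (G) that $|\langle u,v\rangle_\Gamma|\le n/2$. In (G), for large $n$ and on $\{\|\varepsilon\|_2^2\le2n\}$,*
$$\mathbb E[\Lambda(v)\mid\varepsilon]\le\big(6n/\|v\|_\Gamma^2\big)^{(n-2)/2}.$$

*Proof.* The first claim is the case $u=0$ of the second. In (F), the second expectation equals $e^{-\langle u,v\rangle_\Gamma}$.

In (G), let $R=\varepsilon-Xu$. Gaussian regression gives $Xv=\kappa R+Z$, where $|\kappa|\le|\langle u,v\rangle_\Gamma|/n$, and $Z\sim\mathcal N(0,dI)$ is independent of $R$, for some $d\ge0$. Hence
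$$\mathbb E[N(R-Xv)\mid R]=\int_d^\infty\varphi_t((1-\kappa)R)\,dt\le|1-\kappa|^{2-n}N(R)\le e^{2n|\kappa|}N(R).$$
For $u=0$ we have $d=\|v\|_\Gamma^2/n$, and the equality gives $\mathbb E[\Lambda(v)\mid\varepsilon]=\mathbb P(\chi^2_{n-2}<\|\varepsilon\|_2^2/d\mid\varepsilon)$. Now use $\mathbb P(\chi_k^2<y)\le(ey/k)^{k/2}$. ∎

**Lemma 3.** *Let $\mathcal V$ be a nonrandom family of sets with $\log|\mathcal V|+\max_{V\in\mathcal V}|V|\le x$, where $x\to\infty$. W.h.p., for all $v$ supported in a member of $\mathcal V$,*
$$|\langle\varepsilon,Xv\rangle|\le5\sqrt x\,\|v\|_\Gamma,\qquad\big|\|Xv\|_2-\|v\|_\Gamma\big|\le3\sqrt{x/n}\,\|v\|_\Gamma.\tag{4.3}$$
*In (F) and (G0), fix $K$ and let $x=\theta L$ with $\theta$ sufficiently small. Then w.h.p., for all such $v$ with $\|v\|_\Gamma^2\le KL$,*
$$\big|\log\Lambda(v)+\Psi(\|v\|_\Gamma^2)\big|\le C\sqrt\theta L+o(L),\tag{4.4}$$
*where $C$ does not depend on $\theta$. In (G0), also*
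$$\|\varepsilon-Xv\|_2^2=\|\varepsilon\|_2^2+\|v\|_\Gamma^2+O(\sqrt\theta L).\tag{4.5}$$

*Proof.* A standard normal vector in $\mathbb R^k$ has norm at most $\sqrt k+t$ with probability at least $1-e^{-t^2/2}$. An $n\times k$ standard Gaussian matrix $Z$ satisfies $|\|Zv\|_2-\sqrt n|\le\sqrt k+t$ for all unit vectors $v$, with probability at least $1-2e^{-t^2/2}$ [7].

Take $t=2\sqrt x$ and a union bound over $\mathcal V$. In (F), apply the first fact to $P_V\varepsilon$; the second inequality of (4.3) is trivial. In (G), apply the first fact to $\Sigma_{VV}^{-1/2}X_V^t\varepsilon$ given $\varepsilon$, on $\{\|\varepsilon\|_2^2\le2n\}$, and the second to $\sqrt nX_V\Sigma_{VV}^{-1/2}$. This proves (4.3).

Expanding the square gives (4.5), and (4.4) in (F). In (G0), take logarithms in (4.5), and use $\|\varepsilon\|_2^2/n\to1$ and $L=O(n)$. ∎

If $\log|\mathcal V|+\max|V|=O(s)$, we may take $x=s\sqrt\omega$. The errors in (4.4) and (4.5) are then $o(L)$.

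Let $G(\beta)=\prod_ig(\lambda\beta_i)/g(0)$ and $\Pi_0=\Pi/G(\beta^0)$. Then
$$\Pi(B\mid Y)\le\frac CD\int_B\Lambda(\Delta)\,d\Pi_0(\beta),\qquad D=\int\frac{f(\varepsilon-X\Delta)}{N(\varepsilon)}\,d\Pi_0(\beta).\tag{4.6}$$
Define $B_K=\{\beta:|S_\beta|\le Ks,\ \|\Delta\|_2^2\le KL\}$.

**Lemma 4.** *For fixed $K$, uniformly in $S$,*
$$\Pi_0(B_K\cap\{S_\beta=S\})\le e^{-\omega|S|+o(L)}.$$
*In (F) and (G0), w.h.p. $D\ge e^{-H^*-o(L)}$. In (G) with $L/n\to\infty$, w.h.p. $D\ge e^{-L-o(L)}$.*

*Proof.* On a model $S$ of size $k$, the measure $\Pi_0$ has density $w(k)(\lambda g(0))^kG(\beta)/G(\beta^0)$. For both slabs $\log g$ is 2-Lipschitz. So on $B_K$,
$$|\log G(\beta)-\log G(\beta^0)|\le2\lambda\|\Delta\|_1=O(\lambda\sqrt{sL})=o(L).$$
By (2.1) the density is therefore $e^{-k\omega+o(L)}$ on $B_K$. A ball of radius $\sqrt{KL}$ in dimension $k\le Ks$ has volume at most $(2\pi eKL/k)^{k/2}\le e^{o(L)}$. This proves the first claim.

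Let $\beta^*$ minimize $H$. Since $H^*\le L$, in (F) and (G0) the cube $\beta^*+[-1,1]^{S_{\beta^*}}$ lies in some $B_K$. Its $\Pi_0$-mass is at least $e^{-\omega|S_{\beta^*}|-o(L)}$. On this cube, $\Psi(\|\Delta\|_\Gamma^2)=\Psi(\|\beta^*-\beta^0\|_\Gamma^2)+o(L)$. Apply Lemma 3 to the single set $S_0\cup S_{\beta^*}$, together with (4.2).

If $L/n\to\infty$, use the cube $\beta^0+[-1,1]^{S_0}$. By (4.3) with $x=n$, w.h.p. $\|\varepsilon-X\Delta\|_2^2\le Cn$ on this cube. Monotonicity of $f$ and (4.2) give $f(\varepsilon-X\Delta)/N(\varepsilon)\ge e^{-Cn}=e^{-o(L)}$. ∎

### 4.2. Localization

The slab of (G) satisfies, for $0<\nu\le1$,
$$g(x)\le C(1+|x-y|)^2g(y),\qquad\int(1+|x-b|)^{-1-\nu}(\delta_0+g)(dx)\le C_\nu g(b).\tag{4.7}$$
The first inequality follows from $e+|y|\le(e+|x|)(1+|x-y|)$. For the second, use $g(x)\le Cg(b)$ on $\{|x|\ge|b|/2\}$. On the complement, use $(1+|x-b|)^{-1-\nu}\le C_\nu g(b)$.

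**Lemma 5.** *In (F) and (G0), the posterior concentrates on $B_K$ for some $K$. In (G) with $L/n\to\infty$, it concentrates on (2.4).*

*Proof.* For the first claim, by (4.6), Lemma 4 and Markov's inequality, a set $B$ may be discarded if $\mathbb E[1_{\mathcal E}\int_B\Lambda\,d\Pi_0]\le e^{-3L}$ for an event $\mathcal E$ that holds w.h.p.

*Setting (F).* Put $\tau=c_1/12$. Apply (4.1) to $\Delta_{S_0^c}$, with $m$ a large multiple of $s$, and apply the lower bound in (2.2) to the remaining $s+m$ coordinates. This gives, for every $\Delta$,
$$\|\Delta_{S_0}\|_1\le\sqrt s\,\|\Delta\|_\Gamma/c_0+(\tau/2)\|\Delta_{S_0^c}\|_1.$$
Therefore
$$\|\beta^0\|_1-\|\beta\|_1\le\|\Delta_{S_0}\|_1-\|\Delta_{S_0^c}\|_1\le-(1-\tau)\|\Delta\|_1+2\sqrt s\,\|\Delta\|_\Gamma/c_0.\tag{4.8}$$

Let $\mathcal E$ be the event that $\|P_{S\cup S_0}\varepsilon\|_2^2\le r_{|S|}^2$ for all $S$, where $r_k^2=6L+10\rho(k)$. It holds w.h.p., by the Gaussian norm bound with $t^2/2=L+2\rho(k)$ and a union bound.

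Let $|S_\beta|=k$ and $t=\|\Delta\|_\Gamma^2$. On $\mathcal E$, bound the part $\tau\langle\varepsilon,X\Delta\rangle$ of $\log\Lambda(\Delta)$ by $\tau r_k\sqrt t$. Integrating the rest gives
$$\mathbb E[1_{\mathcal E}\Lambda(\Delta)]\le e^{(1-\tau)^2t/2-t/2+\tau r_k\sqrt t}\le e^{\tau r_k^2-\tau t/4}.$$
Also $2\lambda\sqrt{st}/c_0\le\tau t/8+o(L)$. The integral of $(\lambda/2)^ke^{-(1-\tau)\lambda\|\Delta\|_1}$ over a model of size $k$ is at most $(1-\tau)^{-k}\le e^{2\tau\rho(k)}$. With (4.8) we obtain, for $t_0\ge0$,
$$\mathbb E\Big[1_{\mathcal E}\int_{|S_\beta|=k,\ \|\Delta\|_\Gamma^2\ge t_0}\Lambda\,d\Pi_0\Big]\le\pi_p(k)e^{c_1\rho(k)+L-\tau t_0/8}.$$
Taking $t_0=0$ and using (2.1) discards $\{|S_\beta|>Ks\}$ for large $K$. For $k\le Ks$ we have $\rho(k)\le KL$. Taking $t_0$ a large multiple of $L$, and enlarging $K$, finishes this case.

*Setting (G).* Put $d=\|\Delta\|_\Gamma^2/n$. By (4.7), the measure $\prod_{i\in S_0}(1+|\Delta_i|)^{-1-\nu}d\Pi_0$ gives mass at most $C_\nu^sw(|S|)$ to model $S$. By the arithmetic–geometric mean inequality,
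$$C_\nu^s\prod_{i\in S_0}(1+|\Delta_i|)^{1+\nu}\le W(d):=C_\nu^s\Big(2+\frac{2nd}{c_0^2s}\Big)^{s(1+\nu)/2}.$$
For $d\ge1$ we have $W(d)\le C^nd^{s(1+\nu)/2}$. So Lemma 2 gives, for $d_0\ge1$ and $(1+\nu)s<n-2$,
$$\mathbb E\Big[1_{\{\|\varepsilon\|_2^2\le2n\}}\int_{d>d_0}\Lambda\,d\Pi_0\Big]\le C^nd_0^{-(n-2-(1+\nu)s)/2}.\tag{4.9}$$

Suppose $L/n\to\infty$. Take $\log d_0=2(1+\eta)L/(n-s)$ and $\nu$ small. Then (4.9) is at most $e^{-(1+\eta/2)L}$. With Lemma 4, and since $d_0\to\infty$ and $\eta$ is arbitrary, this proves (2.4).

In (G0), take $\nu=1$. Then (4.9) discards $\{d>d_0\}$ for a large constant $d_0$. Since $n\le p$, we have $W(d_0)\le e^{s\ell+O(s)}\le e^{2L}$. Hence $\mathbb E\Lambda\le1$ and (2.1) discard $\{d\le d_0,\ |S_\beta|>Ks\}$ for large $K$.

It remains to reduce the bound $\|\Delta\|_\Gamma^2\le nd_0$ to $O(L)$. This is needed only if $L/n$ is below a small constant. In that case apply (4.3) to all sets $S\cup S_0$ with $|S|\le Ks$, with $x=2KL$. For large $K'$ and $\|\Delta\|_\Gamma^2\ge K'L$ it gives
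$$\|\varepsilon-X\Delta\|_2^2\ge\|\varepsilon\|_2^2+\|\Delta\|_\Gamma^2/4.$$
If also $d\le d_0$, then $\Lambda(\Delta)\le e^{-cK'L}$, where $c$ depends only on $d_0$. As $\Pi_0(d\le d_0)\le e^{2L}$, a large $K'$ discards this set too. ∎

### 4.3. Proof of Theorems 1 and 2

By passing to subsequences and using Lemma 5, it suffices to treat (F) and (G0). Fix $K$ as in that lemma, and a small $\theta>0$. Take $\mathcal U$ from Lemma 1, with $K+1$ in place of $K$ and $\zeta=c_1\theta/(8K)$. For $\beta\in B_K$, let $U(\beta)$ be the first member of $\mathcal U$ that satisfies the conclusion of Lemma 1 for $\Delta$.

*Step 1: few coordinates lie outside $U(\beta)$.* Let $\mathcal E$ be the event of Lemma 3 for $\mathcal U$. Let $\beta\in B_K$, $S=S_\beta$ and $U=U(\beta)$. Since $S_0\subset U$, we have $\Delta_U=\beta_U-\beta^0$. As $H(\beta_U)\ge H^*$, on $\mathcal E$
$$\Lambda(\Delta_U)\le e^{-\Psi(\|\Delta_U\|_\Gamma^2)+o(L)}\le e^{-H^*+\omega|S\cap U|+o(L)}.$$
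By Lemmas 1 and 2, $\mathbb E[\Lambda(\Delta)/\Lambda(\Delta_U)]\le e^{2\zeta KL}=e^{c_1\theta L/4}$.

Let $B=\{\beta\in B_K:|S_\beta\setminus U(\beta)|\ge\theta s\}$. There are $e^{O(s)}$ choices for $U$ and $S\cap U$, and at most $e^{\rho(k)}$ choices for $S\setminus U$ of size $k$. Lemma 4 gives
$$\mathbb E\Big[1_{\mathcal E}\int_B\Lambda\,d\Pi_0\Big]\le e^{-H^*+c_1\theta L/4+o(L)}\sum_{\theta s\le k\le Ks}e^{\rho(k)-k\omega}\le e^{-H^*-c_1\theta L/4+o(L)}.$$
Here we used $\rho(k)=k\ell+O(s)$ and $\omega-\ell\ge c_1\omega/2$. By (4.6) and Lemma 4, $\Pi(B\mid Y)\to0$ in probability.

*Step 2: the oracle inequality.* Let $\mathcal V$ consist of the sets $U\cup T$ with $U\in\mathcal U$ and $|T|<\theta s$. For large $p$,
$$\log|\mathcal V|+\max_{V\in\mathcal V}|V|\le\theta s\ell+O(s)\le\theta L.$$
By Step 1 the posterior concentrates on
$$B'=\{\beta\in B_K:S_\beta\subset V\text{ for some }V\in\mathcal V\},$$
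which meets at most $e^{\theta L}$ models. By (4.4) and Lemma 4, w.h.p.
$$\int_{B'\cap\{H>H^*+\eta L\}}\Lambda\,d\Pi_0\le e^{-H^*-\eta L+\theta L+C\sqrt\theta L+o(L)}.$$
The constant $C$ does not depend on $\theta$. Choosing $\theta$ small and using the lower bound on $D$ proves (2.3).

*Step 3: consequences.* Put $s'=(1+\eta)s$ and $y=|S_\beta|/s'$. On (2.3) we have $y\le1$ and $\Psi(\|\Delta\|_\Gamma^2)\le(1-y)s'\omega$. This gives the dimension and prediction bounds.

Since $\Psi^{-1}$ is convex and vanishes at zero, $\|\Delta\|_\Gamma^2\le(1-y)\Psi^{-1}(s'\omega)$. Hölder's inequality gives
$$\|\Delta\|_q^2\le(s'(1+y))^{2/q-1}\|\Delta\|_2^2,$$
and $(1+y)^{2/q-1}(1-y)\le1$. For $\eta\le1$ we have $|S_\Delta|\le3s$. The $\ell^q$-bounds follow, since $\eta$ is arbitrary. ∎

### 4.4. Proof of Theorem 3

The proof combines a leave-one-column-out argument with Maurey's empirical method [15]. After rescaling, the claim is $\|\Delta\|_\infty\le M\sqrt{\log p}$. If $\log p\ge\kappa n$ for a constant $\kappa>0$, this follows from Lemma 5. So assume $\log p\le\kappa n$, with $\kappa$ small.

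Take $B'$ from Step 2 above, with $\theta$ small. By (4.3), w.h.p. every $\beta\in B'$ satisfies
$$|\langle\varepsilon,X\Delta\rangle|\le n/10,\qquad\|X\Delta\|_2+\|\Delta\|_2\le C\sqrt n.$$

Fix $j$ and write $X_j=X\gamma+Z$. Here $\gamma_j=0$, and $Z\sim\mathcal N(0,\sigma_j^2I/n)$ is independent of $\mathcal F=\sigma(\varepsilon,X_i:i\ne j)$. The assumptions give $\|\gamma\|_1\le C$ and $\sigma_j\in[c_0,1/c_0]$. W.h.p., simultaneously in $j$,
$$0.9n\le\|\varepsilon\|_2^2\le2n,\qquad\|X_j\|_2+\|Z\|_2\le C,\qquad|\langle\varepsilon,Z\rangle|\le C\sqrt{\log p}.\tag{4.10}$$

Put $b=\Delta_j$ and
$$R=\varepsilon-X(\Delta-be_j+b\gamma),$$
so that $\varepsilon-X\Delta=R-bZ$, and $R$ is $\mathcal F$-measurable. On the preceding events, for $\beta\in B'$, both $R$ and $R-bZ$ belong to
$$\mathcal R=\{r:\langle r,\varepsilon\rangle\ge n/2,\ \|r\|_2^2\le Cn\}.$$
Vectors in $\mathcal R$ have $\|r\|_2^2\ge n/8$, so $f(R-bZ)\le C\bar N(R-bZ)$ by (4.2). Define the $\mathcal F$-measurable set
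$$T_j=\{\beta:R\in\mathcal R,\ M\sqrt{\log p}<|b|\le C\sqrt n\}.$$

*Step 1: averaging over $Z$.* Write $Z=\xi u+Z^\perp$, with $u=\varepsilon/\|\varepsilon\|_2$ and $Z^\perp\perp u$. Condition on $\mathcal F$ and $\xi$, and assume the first and last bounds in (4.10). For $\beta\in T_j$ and small $\kappa$,
$$|b\xi|\le C\sqrt{\log p}\le\sqrt n/12,\qquad y:=\langle R,u\rangle-b\xi\ge\sqrt n/4.$$
Put $x=b^2\sigma_j^2/n\le C$. Integrating over $Z^\perp$ gives, for $v\in[1/v_0,v_0]$,
$$\mathbb E\varphi_v(R-bZ)=\sqrt{1+x/v}\;e^{-y^2x/(2v(v+x))}\varphi_{v+x}(R-b\xi u)\le Ce^{-2cb^2}\varphi_{v+x}(R-b\xi u).$$
Integrate over $v$, and use
$$N(R-b\xi u)\le N(R)e^{2n|b\xi|/\|R\|_2}\le N(R)e^{C|b|\sqrt{\log p}}.$$
For large $M$, the conditional mean of $\bar N(R-bZ)$ is thus at most $Ce^{-cb^2}N(R)$. By Markov's inequality, w.h.p. for all $j$,
$$\int_{B'\cap\{|\Delta_j|>M\sqrt{\log p}\}}f(\varepsilon-X\Delta)\,d\Pi\le Cp^2\int_{T_j}e^{-cb^2}N(R)\,d\Pi.\tag{4.11}$$

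*Step 2: comparison with the normalizing constant.* Let $\gamma'$ be the average of $m$ independent copies of $\|\gamma\|_1\operatorname{sign}(\gamma_i)e_i$, where $i$ is drawn with probability $|\gamma_i|/\|\gamma\|_1$. If $\gamma=0$, take $\gamma'=0$. Given $\gamma'$, let $z$ be uniform on $[-1,1]^{S_{\gamma'}\cup\{j\}}$, and set
$$\tilde\beta=\beta-be_j+b\gamma'+z.$$
Over $(\gamma',z)$, the vector $Y-X\tilde\beta$ has mean $R$. By (4.10), its total variance is at most $Cb^2/m+C(m+1)$.

Choose the constant $m$ large. Jensen's inequality for $f$ as a function of the squared norm, followed by (4.2), gives on $T_j$
$$N(R)\le Ce^{cb^2/2}\,\mathbb E_{\gamma',z}f(Y-X\tilde\beta).\tag{4.12}$$

Now fix $\gamma'$, and write $d\Pi=w(|S_\beta|)\bigotimes_i(\delta_0+g)(d\beta_i)$. The map $(\beta,z)\mapsto\tilde\beta$ has three effects.

- For $i\in S_{\gamma'}$ and given $b$, the image of $\delta_0+g$ has density at most $C(1+|b|)^2g$, by (4.7).
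- The coordinate $\tilde\beta_j=\beta_j^0+z_j$ has density at most $Cg/g(\beta_j^0)$.
- The model weights satisfy $w(|S_\beta|)\le p^{A(m+1)}w(|S_{\tilde\beta}|)$ almost surely.

By (4.7) again,
$$\int_{|b|>M\sqrt{\log p}}e^{-cb^2/2}(1+|b|)^{2m}(\delta_0+g)(d\beta_j)\le Cp^{-cM^2/4}g(\beta_j^0).$$
So the image of $1\{|b|>M\sqrt{\log p}\}e^{-cb^2/2}d\Pi$, averaged over $z$, is at most $Cp^{A(m+1)-cM^2/4}\,\Pi$.

Insert this and (4.12) in (4.11), and sum over $j$. W.h.p.
$$\Pi\big(B'\cap\{\|\Delta\|_\infty>M\sqrt{\log p}\}\mid Y\big)\le Cp^{3+A(m+1)-cM^2/4},$$
which tends to zero for large $M$. ∎

### 4.5. Proof of Theorem 4

We bound Bayes probabilities of success for suitable priors. In this subsection $L=s\ell$, and Lemma 3 is used with $\omega=\ell$. By passing to subsequences, we may assume in (G) that $L=O(n)$ or $L/n\to\infty$.

*Settings (F) and (G0).* Rescale the columns so that $\Gamma$ has unit diagonal. This changes $c_0$, preserves the prediction loss, and does not increase the $\ell^q$-losses in the theorem.

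In (G0) we use the following result [2]; see also [13, Theorem 6.1]. For every $\zeta>0$, a symmetric $p\times p$ matrix $A$ with zero diagonal has a principal submatrix of order at least $c(\zeta)p$ and norm at most $\zeta\|A\|_{\rm op}$. Thus we may keep a fixed fraction of the columns, on which $\|\Gamma-I\|_{\rm op}\le\zeta$, with $\zeta$ as small as we wish. In (F) we keep all columns.

Among the kept columns, form $s$ disjoint blocks of size $p'$, where $\log p'=\ell+O(1)$. Draw one index $j_b$ uniformly from each block, and put
$$\beta=\mu\sum_be_{j_b},\qquad Q=s\mu^2,\qquad\Psi(Q)=(1-\eta)L.$$
Then $Q\asymp L$. Let $\pi_j$ be the posterior probability that $j\in S_\beta$, under this prior and the true likelihood. We claim that for any $\theta>0$ the construction can be made so that
$$\mathbb P\big(\|\beta\|_\Gamma^2<(1-\eta)Q\big)\to0,\qquad\mathbb E\|\pi\|_2^2\le(\theta+o(1))s.\tag{4.13}$$
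Note that $\mathbb E\|\pi\|_2^2$ is the expected number of blocks in which $\beta$ and a posterior draw agree.

We use the following fact. If the data have density $m$, and $m_0$ is any probability density, then
$$\mathbb P(m<e^{-t}m_0)\le e^{-t}.\tag{4.14}$$

*Proof of (4.13) in (F).* By (2.2), for each fixed $k$, the $k$th largest squared entry in a row of $\Gamma$ is at most $C/k$. Hence $\mathbb E\Gamma_{j_bj_{b'}}^2\to0$, uniformly in $b\ne b'$. If the columns receive independent random signs, it follows that $\mathbb E(\|\beta\|_\Gamma^2-Q)^2=o(Q^2)$. Fix signs for which this holds. This gives the first part.

Reveal all blocks except block $b$, leaving the observation $Y'=\mu X_{j_b}+\varepsilon$. The posterior mass of $j_b$ is now $\Lambda_{j_b}/\sum_j\Lambda_j$, where $\log\Lambda_j=\mu\langle X_j,Y'\rangle-\mu^2/2$. By (4.14), w.h.p. $\sum_j\Lambda_j\ge p'e^{-\sqrt\ell}$, whereas $\log\Lambda_{j_b}=(1-\eta)\ell+O_P(\sqrt\ell)$. So the expected posterior mass of $j_b$ tends to zero, uniformly in $b$. By Jensen's inequality, it bounds the sum of $\mathbb E\pi_j^2$ over the block.

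*Proof of (4.13) in (G0).* The first part holds if $\zeta\le\eta$. Put $v=1+Q/n$. By (4.14), w.h.p. the density of $Y$ given $X$ is at least $e^{-\sqrt L}\varphi_v(Y)$.

Condition on $\beta$. For a set $A$ of $xs$ blocks, put
$$R_A=\varepsilon+X\beta_{A^c},\qquad v_A=1+\|\beta_{A^c}\|_\Gamma^2/n.$$
If $\beta'$ agrees with $\beta$ exactly on the blocks in $A$, then $Y-X\beta'=R_A-X\beta'_{A^c}$. The regression coefficient $\kappa$ of $X\beta'_{A^c}$ on $R_A$ satisfies $|\kappa|\le\zeta Q/n$. Since $R_A$ has density $\varphi_{v_A}$, integration gives
$$\mathbb E\big[\varphi_1(Y-X\beta')/\varphi_{v_A}(R_A)\big]=|1-\kappa|^{-n}\le e^{2\zeta Q}.$$

Apply (4.5) to the single set $S_\beta$. Since $\|\varepsilon\|_2^2-n=o_P(n)$ and $|v-v_A|=O(Q/n)$, w.h.p. for all $A$,
$$\log\frac{\varphi_{v_A}(R_A)}{\varphi_v(Y)}\le\frac n2\log\frac v{v_A}+C\zeta L+o(L)\le x(1-\eta)L+C\zeta L+o(L).$$
The last step uses $\log v_A\ge(1-x)\log v-\zeta Q/n$, which follows from concavity of the logarithm.

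For given $A$, these vectors $\beta'$ have prior mass at most $(p')^{-xs}$, and there are $2^s$ sets $A$. By Markov's inequality, the posterior mass of agreement in at least $\theta s$ blocks is w.h.p. at most $e^{-\eta\theta L+C\zeta L+o(L)}$. A small $\zeta$ gives (4.13).

*Conclusion from (4.13).* Let $B$ be a data-dependent set of positive posterior mass. Let $\pi^B$ be the vector of posterior inclusion probabilities conditional on $B$. Then $\|\pi^B\|_1=s$ and $0\le\pi_j^B\le\pi_j/\Pi(B\mid Y)$.

First take
$$B=\{\beta:\|\beta-\hat\beta\|_\Gamma^2\le(1-2\eta)Q,\ \|\beta\|_\Gamma^2\ge(1-\eta)Q\}.$$
The conditional mean $\mu\pi^B$ minimizes the conditional quadratic risk, so $\|\mu\pi^B\|_\Gamma^2\ge\eta Q$. By (4.1), with $m$ a large multiple of $s$, this gives $\|\pi^B\|_2^2\ge c\eta s$.

Next take $B=\{\beta:\|\beta-\hat\beta\|_q^q\le(1-\eta)s\mu^q\}$. For $q\le2$, $u\in[0,1]$ and real $t$,
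$$u|1-t|^q+(1-u)|t|^q\ge u(1-u).$$
Summing over the coordinates gives $\|\pi^B\|_2^2\ge\eta s$.

In both cases $\Pi(B\mid Y)^2\le\|\pi\|_2^2/(c\eta s)$. So the Bayes probability of $B$ is at most $\sqrt{\theta/(c\eta)}+o(1)$. Since $\theta$ and $\eta$ are arbitrary, the theorem follows in (F) and (G0).

*Setting (G) with $L/n\to\infty$.* We return to the original scale of $X$. Draw one index from each of $s$ blocks of size $p'=\lfloor p/s\rfloor$, giving a set $J$. Give these coordinates independent values, uniform on $[\mu,2\mu]$, where $Q=s\mu^2$ satisfies $(n-s)\log Q=2(1-\eta)L$.

W.h.p. $Y$ lies in a fixed ball of volume $(CQ)^{n/2}$. By the singular value bound in Lemma 3, w.h.p. $\det(X_J^tX_J)\ge(cn)^s$. On the latter event, the density of $Y$ given $(X,J)$ is at most
$$\mu^{-s}\det(X_J^tX_J)^{-1/2}\le C^nQ^{-s/2}.$$

Let $\hat J$ select the largest coordinate of $\hat\beta$ in each block. A wrong selection contributes at least $\mu^2/4$ to $\|\hat\beta-\beta\|_2^2$. So if this error is below $\eta Q/8$, fewer than $\eta s/2$ selections are wrong. For given data, at most a fraction $2^s(p')^{-(1-\eta/2)s}$ of the sets $J$ are that close to $\hat J$. Hence
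$$\mathbb P\big(\|\hat\beta-\beta\|_2^2<\eta Q/8\big)\le o(1)+C^nQ^{(n-s)/2}(p')^{-(1-\eta/2)s}\le o(1)+e^{-\eta L/2+o(L)}.$$
Since $Q\to\infty$ and $\eta$ is arbitrary, this proves (ii). ∎

## 5. Proofs for Section 3

**Proof of Theorem 5.** Let $d=\lfloor4.85\log p\rfloor$ and $\zeta=0.001$. Take the columns
$$X_j=(Z_j,\sqrt{\zeta d}\,e_j)\in\mathbb R^{d+p},$$
with $Z_j$ i.i.d. $\mathcal N(0,I_d/2)$. Then $X^tX\succeq\zeta dI$, and w.h.p. $\|X\|^2\le Cd$.

Let $\beta^0=e_J$ with $J$ uniform, and split $Y=(Y',Y'')$ after the first $d$ coordinates. Put $W_j=Z_j-Y'/3$. Then $W_J\sim\mathcal N(0,I/3)$ is independent of $Y'$. We first show that
$$\mathbb E\big\|\mathbb E[W_J\mid X,Y]\big\|_2^2=o(d).\tag{5.1}$$

Given $(X,Y)$, the law of $J$ has weights proportional to
$$\Lambda_j=\frac{\varphi_1(Y'-Z_j)}{\varphi_{3/2}(Y')}\,e^{\sqrt{\zeta d}\,Y_j''-\zeta d/2}.$$
By (4.14), w.h.p. $\sum_j\Lambda_j\ge pe^{-\sqrt d}$. Also, w.h.p.
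$$\log\Lambda_J=\tfrac d2\big(\log\tfrac32+\zeta\big)+o(d)\le0.99\log p.$$
So the weight of $J$ itself is negligible.

For $j\ne J$, given $(J,Y',Z_J)$, weighting by $\Lambda_j$ turns the law of $W_j$ into $\mathcal N(0,I/3)$. On $\{\|W_J\|_2^2\le d\}$, which holds w.h.p., it follows that for every $\kappa>0$
$$\mathbb E\big[\Lambda_j1\{|\langle W_J,W_j\rangle|>\kappa d\}\mid J,Y',Z_J\big]\le2e^{-3\kappa^2d/2}.$$
Thus a draw $J'$ from the weights satisfies $\langle W_J,W_{J'}\rangle=o_P(d)$. Since $W_{J'}$ has the same law as $W_J$, this inner product has second moment $O(d^2)$. Its mean is therefore $o(d)$, which is (5.1).

Fix a realization of $X$ for which (5.1) holds conditionally, $\|X\|^2\le Cd$, and $p^{-1}\sum_j\|Z_j\|_2^2=(1/2+o(1))d$. Then $\widetilde\phi(p)$ is bounded away from zero.

Suppose that the assertion fails along a subsequence. Restrict the priors to a set $\{\|X\beta\|_2\le C'\sqrt d\}$ that contains all the balls $\{\|X\beta-X_j\|_2^2\le2.4\log p\}$. This only increases the posterior masses of the balls, and it bounds the loss by $O(d)$. Hence
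$$\mathbb E\int\|X\beta-X_J\|_2^2\,d\Pi(\beta\mid Y)\le(2.4+o(1))\log p.\tag{5.2}$$

Let $z$ be the first $d$ coordinates of $X\beta$, and let $m(Y)$ be its posterior mean. Its posterior covariance is $\partial m/\partial Y'$. By Stein's identity, the expected trace of this matrix is $\mathbb E\langle m,Y'-Z_J\rangle$. So the left side of (5.2) is at least
$$\mathbb E\|m-Z_J\|_2^2+\mathbb E\langle m,Y'-Z_J\rangle=\mathbb E\|Z_J\|_2^2+\mathbb E\|m\|_2^2-3\,\mathbb E\big\langle m,\mathbb E[W_J\mid Y]\big\rangle.$$
By (5.1), this is at least $(1/2-o(1))d=(2.425-o(1))\log p$, which contradicts (5.2). ∎

**Proof of Theorem 6.** Put
$$m_t(y)=\int e^{\langle y,\gamma\rangle-t\|\gamma\|_2^2/2}\,d\nu(\gamma)=\sum_Sw_St^{-d_S/2}e^{\|P_Sy\|_2^2/(2t)}.$$
Then $\hat\gamma_t=\nabla\log m_t$ and $\partial_tm_t=-\tfrac12\nabla^2m_t$, where $\nabla^2$ is the Laplacian. The vector $Y_t=tY+\sqrt{t(1-t)}\,\xi$ has law $\mathcal N(t\gamma^0,tI)$. Let
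$$F(t)=\mathbb E\log m_t(Y_t)-t\|\gamma^0\|_2^2/2.$$
The derivatives of $\log m_t$ grow polynomially, so we may differentiate under the expectation:
$$F'(t)=\mathbb E\big[\langle\gamma^0,\hat\gamma_t\rangle-\tfrac12\|\hat\gamma_t\|_2^2\big]-\tfrac12\|\gamma^0\|_2^2=-\tfrac12\mathbb E\|\hat\gamma_t(Y_t)-\gamma^0\|_2^2.$$
By Jensen's inequality, $\mathbb E\|\hat\gamma-\gamma^0\|_2^2\le2a(F(\tau)-F(1))$.

Keeping a single term of $m_1$ gives, for every $S$,
$$F(1)\ge\log w_S-\tfrac12\|\gamma^0-P_S\gamma^0\|_2^2.$$

To bound $F(\tau)$, let $Q_S$ be the projection onto $V_S+\mathbb R\gamma^0$. For standard normal $\xi$,
$$\|P_S(\sqrt\tau\gamma^0+\xi)\|_2^2\le\tau\|\gamma^0\|_2^2+2\sqrt\tau\langle\gamma^0,\xi\rangle+\|Q_S\xi\|_2^2.$$
We use $(\sum x_S)^{1/a}\le\sum x_S^{1/a}$, Jensen's inequality, and $\mathbb Ee^{\chi_k^2/(2a)}=\tau^{-k/2}$. These give
$$F(\tau)\le a\log\sum_Sw_S^{1/a}\tau^{-|S|/(2a)}\tau^{-(|S|+1)/2}\le a\log\Big(\tau^{-1/2}\sum_{k\ge0}e^{-k}\Big).$$
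The right side depends only on $a$. Substituting the value of $w_S$ completes the proof. ∎
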